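\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\zero}{\mathbf{0}}

\title{A Short Proof of Stability for Poisson Hail\\ under Power Law Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mountford and Wang on the stability of Poisson hail with heavy-tailed jobs. A single first moment computation replaces the multiscale analysis. It covers finite and infinite speed of propagation together, and it bounds the tail of the workload explicitly.
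\end{abstract}

\section{Introduction}

\subsection{Model and dynamics}

This article concerns the Poisson hail model of Baccelli and Foss \cite{BF11}, a queueing system with one server at each site of $\Z^d$, $d\ge1$. A \emph{job} is a quadruple $(t,x,\tau,R)$. It arrives at time $t$, is centered at $x$, and needs $\tau$ units of simultaneous service from the \emph{team}
\[
B(x,R)=\{y\in\Z^d:|y-x|\le R\},
\]
where $|\cdot|$ is the $l_\infty$-norm. The jobs form a Poisson process $\Phi$ on $\R_+\times\Z^d\times\R_+^2$ with intensity
\[
\mu=\lambda\,dt\otimes(\text{counting measure})\otimes\tilde P .
\]
Here $\lambda>0$ is the arrival rate per site and $\tilde P$ is the law of the sizes $(\tau,R)$. The two sizes may depend on each other in any way.

The system starts empty, and each server treats its jobs in order of arrival. The \emph{workload} $W(t,x)$ is the time that server $x$ still needs, at time $t$, to finish the jobs it has received. When a job arrives, the workload of each member of its team becomes $\tau$ plus the largest workload in the team. Otherwise a workload decreases at rate $1$ as long as it is positive.

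\subsection{Admissible Paths and Workload}

As in \cite{FKM18,MW23}, the formal definition of $W$ is by paths. Let $\gamma:[u,t]\to\Z^d$ be right-continuous with finitely many jumps, and put $\gamma(u-)=\gamma(u)$. A job $(s,x,\tau,R)$ \emph{intersects} $\gamma$ if $s\in[u,t]$ and $\gamma(s-),\gamma(s)\in B(x,R)$. The path is \emph{admissible} if each of its jump times is the arrival time of a job intersecting it. Its \emph{score} is
\[
V(\gamma)=\sum_{\text{jobs intersecting }\gamma}\tau\;-\;(t-u),
\]
and the workload is
\begin{equation}\label{eq:workload}
W(t,x)=\sup\big\{V(\gamma):\ 0\le u\le t,\ \gamma:[u,t]\to\Z^d\text{ admissible},\ \gamma(t)=x\big\}\in[0,\infty].
\end{equation}

\subsection{Stability and Results}

The system is \emph{stable} if $\{W(t,\zero)\}_{t\ge0}$ is tight for all sufficiently small $\lambda>0$, and \emph{unstable} otherwise. This is a property of $\tilde P$, and one asks how far it is decided by the parameters
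\begin{equation}\label{eq:moments}
\alpha=\sup\{b\ge-d:\E[R^{d+b}]<\infty\},\qquad \beta=\sup\{b\ge-1:\E[\tau^{1+b}]<\infty\},
\end{equation}
which may be infinite.

Baccelli and Foss \cite{BF11} proved stability when $\tau$ and $R^d$ have exponential moments. Foss, Konstantopoulos and Mountford \cite{FKM18} proved it for $\alpha>1$, $\beta>d$, using methods from the theory of greedy lattice animals \cite{CGGK93,M02}. For $\alpha<1$ admissible paths travel faster than linearly. Mountford and Wang \cite{MW23} treated this regime and found the critical curve $\alpha\beta=d$. We prove both of their theorems. The first is elementary, and the second is the main one.

\begin{theorem}[\cite{MW23}]\label{thm:unstable}
Consider systems in dimension $d\ge1$ with $P(R\ge1)>0$ and $P(\tau>0)>0$.
\begin{enumerate}
\item Every such system with $\beta<d$ is unstable.
\item Every such system with $\alpha<0$ is unstable.
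\item Given numbers $0<\alpha<1$ and $\beta>d$ with $\alpha\beta<d$, some unstable system satisfies $\E[R^{d+\alpha}+\tau^{1+\beta}]<\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{MW23} for $\alpha\le1$, \cite{FKM18} for $\alpha>1$]\label{thm:stable}
In any dimension $d\ge1$, every system with
\[
\alpha>0\qquad\text{and}\qquad\min(\alpha,1)\,\beta>d
\]
is stable.
\end{theorem}

Theorem 1.2 of \cite{MW23} consists of the region $\{0<\alpha<1,\ \alpha\beta>d\}$ and the ray $\{\alpha=1,\ \beta>d\}$, and both are included here. Our contribution is the proof. It also gives a tail bound which is not stated in \cite{MW23}.

\begin{corollary}\label{cor:tail}
Consider a system with $0<\alpha\le1$ and $d/\alpha<\beta<\infty$, and let $r_*=\frac{\alpha\beta-d}{d+\alpha}$. If $\lambda$ is small enough, then for every $0<r<r_*$,
\[
\sup_{t\ge0}P\big(W(t,\zero)>v\big)=O(v^{-r})\qquad\text{as }v\to\infty .
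\]
For each such pair $(\alpha,\beta)$ there is a system for which this bound fails for all $r>r_*$ and $\lambda>0$.
\end{corollary}

\subsection{Overview of the Proofs and Outline}

The only earlier proof of Theorem \ref{thm:stable} for $\alpha\le1$ that we know of is the one in \cite{MW23}. It rounds both sizes up to doubly exponential sequences and bounds connection probabilities by induction on the spatial scale. It then bounds exponential moments by a covering argument and a second induction, and combines the time scales through a Borel--Cantelli lemma. We use none of these steps, and no theorem on lattice animals.

Our proof has three steps. First, we measure time-space distance by $|t|+|x|^a$ for a suitable $a\le1$, and give each job the single weight $\xi=\tau+2R^a$. The score of a path is then at most the total weight of its jobs minus the length of the route through their centers. After this the teams play no role, and we never need to know how fast paths travel. Second, if weight exceeds length, then for some level $h$ the jobs heavier than $h$ are unusually close together. Third, the expected number of such sequences of jobs is bounded by a geometric series. The critical curve comes from the volume growth of the metric. Large balls of radius $L$ have volume of order $L^{1+d/a}$, so $\xi$ needs slightly more than $1+d/a$ moments, and it has them when $d/\beta<a<\alpha$.

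Several ingredients come from earlier work. Adding the two sizes, and comparing the distance between consecutive centers with the sum of the radii, is done in \cite{FKM18} with $a=1$. Our metric is suggested by the observation in \cite{MW23} that radius $S$ goes with the time scale $S^\alpha$. Slicing weights into levels is Martin's method \cite{M02}. Gou\'er\'e and Marchand \cite{GM08} carried it over to paths through Poisson points, and the proof of their Lemma 2.1 is our geometric series in the case of unit weights and Euclidean distance. Exponential sums over routes, with a parameter depending on the level of the weights, appear in the recent work of Baslingker, Spivak and Vir\'ag \cite{BSV26}, who treat the levels recursively. What we add is the reduction of Poisson hail to a route problem in the metric $|t|+|x|^a$, and a way to treat all levels in one sum.

In section \ref{sec:curve} we prove Theorem \ref{thm:unstable}, and reduce Theorem \ref{thm:stable} and Corollary \ref{cor:tail} to a tail estimate, Proposition \ref{prop:tail}. Section \ref{sec:proof} proves this estimate. The proof of Theorem \ref{thm:stable} consists of subsection \ref{subsec:reduction} and section \ref{sec:proof} alone.

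\section{The Two Sides of the Critical Curve}\label{sec:curve}

\subsection{Unstable Models}\label{subsec:unstable}

We include this part for completeness. As in \cite{FKM18,MW23}, the idea is to find a large amount of work within reach of the origin.

\begin{proof}[Proof of Theorem \ref{thm:unstable}]
Fix any $\lambda>0$.

1. Let $c=\lambda P(R\ge1)/2$, $v>0$ and $|y|\le cv$. Go backwards in time from $(2v,\zero)$, and move one $l_\infty$-step closer to $y$ at each job with $R\ge1$ centered at the current site. Each step takes an exponential time of rate $2c$. By Markov's inequality, with probability at least $1/2$ the jobs arriving in $(v,2v]$ give an admissible path from $(v,y)$ to $(2v,\zero)$.

Independently, the number of jobs arriving in $[0,v]$ with $|x|\le cv$ and $\tau>3v$ is Poisson with mean $m(v)\ge\lambda v(cv)^dP(\tau>3v)$. Taking $y$ to be the center of the first such job, we get
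\[
P\big(W(2v,\zero)>v\big)\ge\tfrac12\big(1-e^{-m(v)}\big).
\]
If $\beta<d$, then $\limsup_{v\to\infty}m(v)=\infty$, so tightness fails.

2. Here $\E[R^d]=\infty$, so for each $y$ the jobs whose teams contain both $\zero$ and $y$ arrive at infinite rate. Almost surely, for every $y$, one of them arrives in $(1,2)$. Hence $W(2,\zero)\ge\sup_yU_y-2$, where $U_y$ is the total service time of the jobs centered at $y$ that arrive in $[0,1]$. The $U_y$ are i.i.d.\ with unbounded support, so $W(2,\zero)=\infty$ almost surely.

3. For any $\alpha,\beta\in(0,\infty)$ put $a=\frac{d+\alpha}{1+\beta}$ and $r_*=\beta-\frac da=\frac{\alpha\beta-d}{d+\alpha}$. The system given by
\begin{equation}\label{eq:example}
P(\tau>h)=h^{-(1+\beta)}\quad(h\ge1),\qquad R=\lceil\tau^{1/a}\rceil
\end{equation}
has parameters $(\alpha,\beta)$. Let $v\ge1$. A job arriving in $[0,v]$ with $|x|\le v^{1/a}$ and $\tau>2v$ has $\zero$ in its team, and so forces $W(v,\zero)>v$. The mean number of these jobs is at least $\lambda v^{1+d/a}(2v)^{-1-\beta}$. Therefore
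\begin{equation}\label{eq:lower}
P\big(W(v,\zero)>v\big)\ge1-\exp\big(-2^{-1-\beta}\lambda v^{-r_*}\big),
\end{equation}
and the system is unstable when $\alpha\beta\le d$. For the statement of the theorem, apply this with parameters $\alpha'>\alpha$ and $\beta'>\beta$ such that $\alpha'\beta'<d$.
\end{proof}

\subsection{Reduction of Theorem \ref{thm:stable} to a Tail Estimate}\label{subsec:reduction}

For $a\in(0,1]$, define the \emph{weight} $\xi$ of a job, and two constants, by
\[
\xi=\tau+2R^a,\qquad q=1+\frac da,\qquad K=\int_0^\infty e^{-w}\big(1+2w^{1/a}\big)^d\,dw<\infty .
\]
We also fix the decreasing function
\[
f(h)=\frac1{(e+h)\log^2(e+h)},\qquad h\ge0,
\]
which satisfies $0<f\le1$ and $\int_0^\infty f(h)\,dh=1$.

\begin{proposition}\label{prop:tail}
Let $a\in(0,1]$, and for $v\ge0$ let
\[
\theta(v)=eK\lambda\,\E\big[f(\xi)^{-q}\,e^{-vf(\xi)}\big].
\]
If $\theta(0)<1$, then for all $t\ge0$ and $v\ge0$,
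\begin{equation}\label{eq:tail}
P\big(W(t,\zero)>v\big)\le\frac{\theta(v)}{1-\theta(0)} .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:stable} given Proposition \ref{prop:tail}]
Choose $a$ with $d/\beta<a<\min(\alpha,1)$, where $d/\infty=0$. Then $q<1+\beta$ and $aq=d+a<d+\alpha$. By \eqref{eq:moments}, both $\tau$ and $R^a$ have a finite moment of some order greater than $q$. So does $\xi$, and hence $\E[f(\xi)^{-q}]<\infty$. Thus $\theta(0)<1$ for all small $\lambda$. By dominated convergence $\theta(v)\to0$ as $v\to\infty$. The bound \eqref{eq:tail} does not depend on $t$, so $\{W(t,\zero)\}_{t\ge0}$ is tight.
\end{proof}

\subsection{Further Consequences of the Tail Estimate}

\begin{proof}[Proof of Corollary \ref{cor:tail}]
Take $a=\frac{d+\alpha}{1+\beta}$, which satisfies $a<\alpha\le1$ because $\alpha\beta>d$. Then $\xi$ has finite moments of all orders below $1+\beta=q+r_*$, and $\theta(0)<1$ for small $\lambda$. For $0<r<r_*$, the inequality $e^{-w}\le r^rw^{-r}$ gives
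\[
\theta(v)\le eK\lambda\,r^r\,\E\big[f(\xi)^{-q-r}\big]\,v^{-r},
\]
and the expectation is finite. The first claim now follows from \eqref{eq:tail}, and the second from \eqref{eq:lower}.
\end{proof}

\begin{remark}
Both behaviors occur at each point of the curve $\alpha\beta=d$, $0<\alpha\le1$. The system \eqref{eq:example} is unstable there, and it has $a=\alpha$ and $q=1+\beta$. Change its tail to $P(\tau>h)=h^{-q}(1+\log h)^{-2q-2}$. The parameters $(\alpha,\beta)$ stay the same, but now $\E[f(\xi)^{-q}]<\infty$, so Proposition \ref{prop:tail} gives stability.
\end{remark}

\section{Proof of the Tail Estimate}\label{sec:proof}

Fix $a\in(0,1]$ and $t,v\ge0$, and assume $\theta(0)<1$. Since $f(\xi)^{-q}\ge\xi^q\ge R^{d+a}$, the jobs whose teams contain a given site arrive at a rate at most $\lambda\E[(2R+1)^d]<\infty$. A path visits finitely many sites. After discarding a null event, we may therefore assume that every path is intersected by finitely many jobs, and also that all arrival times are distinct and different from $t$.

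We use the elementary inequality
\begin{equation}\label{eq:subadd}
(b+c)^a\le b^a+c^a,\qquad b,c\ge0 .
\end{equation}
It shows in particular that
\[
\rho\big((s,x),(s',x')\big)=|s-s'|+|x-x'|^a
\]
is a metric on $\R\times\Z^d$. A \emph{chain} $J$ is a sequence of jobs $(t_i,x_i,\tau_i,R_i)$, $1\le i\le n$, of $\Phi$ with $t>t_1>\dots>t_n$. It may be empty, and its teams need not overlap. We write $|J|=n$ and $z_i=(t_i,x_i)$, and we let $\xi_i$ be the weight of the $i$-th job. With $z_0=(t_0,x_0)=(t,\zero)$, the \emph{length} of the chain is
\[
\ell(J)=\sum_{i=1}^n\rho(z_{i-1},z_i).
\]
By the triangle inequality, deleting jobs from a chain does not increase its length. We call a chain \emph{dense} if $n\ge1$ and
\begin{equation}\label{eq:dense}
n>vf(\xi_1)+\sum_{i=1}^nf(\xi_i)\,\rho(z_{i-1},z_i).
\end{equation}
Proposition \ref{prop:tail} follows at once from the next two lemmas and Markov's inequality.

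\begin{lemma}\label{lem:exists}
If $W(t,\zero)>v$, then there is a dense chain.
\end{lemma}

\begin{lemma}\label{lem:count}
The expected number of dense chains is at most $\theta(v)/(1-\theta(0))$.
\end{lemma}

\subsection{From a Large Workload to a Dense Chain}

\begin{proof}[Proof of Lemma \ref{lem:exists}]
\emph{Step 1.} By \eqref{eq:workload} there is an admissible path $\gamma:[u,t]\to\Z^d$ with $\gamma(t)=\zero$ and $V(\gamma)>v$. Let $J$ be the chain of all jobs intersecting $\gamma$, and put $R_0=0$. For $1\le i\le n$ the path is constant on $[t_i,t_{i-1})$, and its value there lies in both $B(x_i,R_i)$ and $B(x_{i-1},R_{i-1})$. So $|x_i-x_{i-1}|\le R_i+R_{i-1}$, and by \eqref{eq:subadd},
\[
\ell(J)\le(t-u)+\sum_{i=1}^n\big(R_i^a+R_{i-1}^a\big)\le(t-u)+2\sum_{i=1}^nR_i^a .
\]
Therefore
\begin{equation}\label{eq:excess}
\sum_{i=1}^n\xi_i-\ell(J)\ \ge\ \sum_{i=1}^n\tau_i-(t-u)\ =\ V(\gamma)\ >\ v .
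\end{equation}

\emph{Step 2.} For $h\ge0$, let $J_h$ be the chain formed by the jobs of $J$ with weight greater than $h$. By \eqref{eq:excess} and $\int_0^\infty f=1$,
\[
\int_0^\infty|J_h|\,dh=\sum_{i=1}^n\xi_i>v+\ell(J)=\int_0^\infty f(h)\big(v+\ell(J)\big)\,dh .
\]
Hence there is a level $h$ with
\[
|J_h|>f(h)\big(v+\ell(J)\big)\ge f(h)\big(v+\ell(J_h)\big).
\]
In particular $J_h$ is not empty. Each of its jobs has weight $\xi>h$, and so $f(\xi)\le f(h)$. Thus $J_h$ satisfies \eqref{eq:dense}.
\end{proof}

\subsection{Counting Dense Chains}

We use the factorial moment formula for a Poisson process $\Phi$ with $\sigma$-finite intensity $\mu$, see \cite[Theorem 4.4 and Corollary 4.10]{LP18}. It states that for measurable $g\ge0$,
\begin{equation}\label{eq:mecke}
\E\sum_{\substack{j_1,\dots,j_n\in\Phi\\ \text{distinct}}}g(j_1,\dots,j_n)=\int g\,d\mu^{\otimes n}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:count}]
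For $0<\varepsilon\le1$ and $w\ge0$, the number of $x\in\Z^d$ with $\varepsilon|x|^a\le w$ is at most $\big(1+2(w/\varepsilon)^{1/a}\big)^d\le\varepsilon^{-d/a}(1+2w^{1/a})^d$. So for any time-space point $z'=(s',x')$,
\begin{equation}\label{eq:kernel}
\int_{-\infty}^{s'}\sum_{x\in\Z^d}e^{-\varepsilon\rho(z',(s,x))}\,ds
=\frac1\varepsilon\sum_{x\in\Z^d}e^{-\varepsilon|x|^a}
=\frac1\varepsilon\int_0^\infty e^{-w}\,\#\{x:\varepsilon|x|^a\le w\}\,dw
\le K\varepsilon^{-q}.
\end{equation}
By \eqref{eq:dense}, \eqref{eq:mecke} and the inequality $\mathbf 1_{\{b>0\}}\le e^b$, the expected number of dense chains with $n$ jobs is at most
\[
\int_{\{t>t_1>\dots>t_n\}}e^{-vf(\xi_1)}\prod_{i=1}^n e^{\,1-f(\xi_i)\rho(z_{i-1},z_i)}\;d\mu^{\otimes n}.
\]
Integrate out the jobs in the order $n,n-1,\dots,1$. For job $i$, first integrate over its position $z_i$, using \eqref{eq:kernel} with $z'=z_{i-1}$ and $\varepsilon=f(\xi_i)$, and then over its sizes $(\tau_i,R_i)$. Whatever the value of $z_{i-1}$, each job $i\ge2$ contributes a factor of at most $eK\lambda\,\E[f(\xi)^{-q}]=\theta(0)$. The first job also carries the term $e^{-vf(\xi_1)}$, and contributes at most $\theta(v)$. The expected number of dense chains is therefore at most
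\[
\sum_{n\ge1}\theta(v)\,\theta(0)^{n-1}=\frac{\theta(v)}{1-\theta(0)} .\qedhere
\]
\end{proof}

This completes the proof of Proposition \ref{prop:tail}, and with it the proof of Theorem \ref{thm:stable}.

\end{document}
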